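\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Bdd}{\mathcal B}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\C}{\mathbb C}
\newcommand{\Mat}{\mathbb M}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{\sc On the radical of weakly amenable and biflat commutative operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Wu and Ji asked whether a non-zero compact quasinilpotent operator on Hilbert space can generate a weakly amenable algebra. We show that it can, even when its singular values decay at any prescribed rate, and that this is the generic behaviour of quasinilpotent operators in each Schatten class. In the other direction, we show that every commutative biflat operator algebra is semisimple. We classify these algebras up to isomorphism, extending the theorem of Marcoux and Popov on commutative amenable operator algebras.
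\end{abstract}

\section{Introduction}

A commutative Banach algebra can be radical and still have good cohomological properties. Weakly amenable examples were given by Loy, Read, Runde and Willis~\cite{LRRW}, and amenable ones by Read~\cite{Read}. The situation is more rigid for \emph{operator algebras}, by which we mean norm-closed subalgebras of $\Bdd(\cH)$ for a complex Hilbert space~$\cH$. Marcoux and Popov~\cite{MP} proved that a commutative amenable operator algebra is similar to a $C^*$-algebra, and is therefore semisimple. Willis~\cite{Willis} had earlier treated algebras generated by a compact operator, and Choi~\cite{Choi1} had treated subalgebras of finite von Neumann algebras.

How much of amenability is needed to exclude a radical? Two standard weaker properties are given by the implications
\[
\text{amenable}\ \Longrightarrow\ \text{biflat}\ \Longrightarrow\ \text{weakly amenable}.
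\]
For $T\in\Bdd(\cH)$, let $\fA_T$ be the closed linear span of $T,T^2,\dots$, and call $T$ \emph{weakly amenable} if $\fA_T$ is. Neither weaker property forces similarity to a $C^*$-algebra:

\begin{itemize}
\item[--] Answering a question of Farenick, Forrest and Marcoux~\cite{FFM}, Shi, Wu and Ji~\cite{SWJ} found a weakly amenable compact operator that is not similar to a normal operator. Their operator has infinite spectrum. They left open whether a non-zero compact \emph{quasinilpotent} operator can be weakly amenable.
\item[--] Choi~\cite{Choi2} exhibited singly generated, non-amenable operator algebras that are biflat, and others that are boundedly approximately contractible. These examples are semisimple.
\end{itemize}

Our first result answers the question of Shi, Wu and Ji. Write $s_1(T)\geq s_2(T)\geq\dots$ for the singular values of a compact operator~$T$. Let $\cS_p$ be the Schatten class on $\ell^2$, with $\cS_\infty$ denoting the compact operators.

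\begin{thm}\label{t:wa}
Let $(w_k)$ be any sequence of strictly positive numbers. There is a non-zero compact quasinilpotent operator $T$ on $\ell^2$, with $s_k(T)\leq w_k$ for all~$k$, such that
\begin{itemize}
\item[\rm(i)] for each $j$, the set $\{cT^N: c>0,\ N\geq j\}$ is dense in $\fA_T$;
\item[\rm(ii)] the radical operator algebra $\fA_T$ is weakly amenable, as is its unitization.
\end{itemize}
Moreover, for $1\leq p\leq\infty$, the operators satisfying {\rm(i)} and {\rm(ii)} form a residual subset of the quasinilpotent operators in $\cS_p$.
\end{thm}

Our second result shows that biflatness does exclude a radical. By a \emph{Segal algebra in $C_0(X)$}, where $X$ is a locally compact Hausdorff space, we mean a dense ideal $\fA\subseteq C_0(X)$ with a complete norm satisfying
\[
\norm a_\infty\leq\norm a,\qquad \norm{fa}\leq\norm f_\infty\norm a
\qquad(a\in\fA,\ f\in C_0(X)).
\]

\begin{thm}\label{t:biflat}
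For a commutative Banach algebra $\fA$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\fA$ is biflat and is isomorphic to an operator algebra;
\item[\rm(ii)] $\fA$ is isomorphic to a Segal algebra in some $C_0(X)$, and the product map $\fA\ptp\fA\to\fA$ is surjective.
\end{itemize}
\end{thm}

\begin{cor}
Every commutative biflat operator algebra is semisimple.
\end{cor}

A Segal algebra in $C_0(X)$ with a bounded approximate identity is all of $C_0(X)$. Thus Theorem~\ref{t:biflat} contains the result of~\cite{MP} that commutative amenable operator algebras are isomorphic to $C^*$-algebras.

\subsection*{Ideas behind the proofs}

Suppose that $cT^N$ is close to $T$ for some large~$N$. Then the tensor
\[
m=\frac cN\sum_{k=0}^{N-1}T^k\otimes T^{N-1-k}
\quad\text{satisfies}\quad
T\cdot m-m\cdot T=\frac1N\,(cT^N\otimes I-I\otimes cT^N),
\]
and it acts as an approximate diagonal for the generator~$T$. We have no control over $\norm m$, but weak amenability requires none. The task is to reconcile this recurrence of the powers of $T$ with quasinilpotence.

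Recurrence of this kind occurs in the abstract Banach algebras constructed by Shkarin~\cite{Shkarin}, in which the scalar multiples of the powers of one element are dense. To obtain it for compact operators, we perturb a nilpotent matrix twice. The first perturbation creates tiny eigenvalues that satisfy the required relation exactly. The second restores nilpotence by coupling the matrix very weakly to a truncated shift. Baire's theorem does the rest.

For a biflat algebra, we average orthogonal projections onto invariant subspaces and deduce that central elements are controlled by their spectral radius. For amenable subalgebras of finite von Neumann algebras, Choi~\cite{Choi1} used averaging to bound the $L^1$-norm by the spectral radius, and to control idempotents that are not known in advance to be bounded. Projections onto graphs are central to the work of Gifford~\cite{Gifford} and of Marcoux and Popov~\cite{MP}. In our setting there may be no bounded approximate identity, so an averaged projection only defines a bounded operator after multiplication by an element of the algebra. We therefore work in a space of bimodule maps. There, projection onto a graph gives a quadratic identity, which we combine with Rota's renorming of the Hilbert space~\cite{Rota}.

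\subsection*{Overview of the contents}

Section~\ref{s:prelim} contains definitions and elementary facts. The matrix construction is in Section~\ref{s:matrix}, and Theorem~\ref{t:wa} is proved in Section~\ref{s:wa}. Section~\ref{s:central} gives the spectral radius estimate, for which the algebra need not be commutative. We prove Theorem~\ref{t:biflat} in Section~\ref{s:biflat}, and end with examples and questions.

\section{Preliminaries}\label{s:prelim}

We write $\rho(a)$ for the spectral radius of $a$. Since $\rho(a)=\inf_n\norm{a^n}^{1/n}$, the function $\rho$ is upper semicontinuous. For a Banach algebra $\fA$, we denote by $\pi:\fA\ptp\fA\to\fA$ the product map on the projective tensor square, and by $\kappa:\fA\to\fA^{**}$ the canonical embedding.

\subsection{Weak amenability}

Following~\cite{BCD}, a commutative Banach algebra is \emph{weakly amenable} if every bounded derivation from it into a symmetric Banach bimodule is zero. This property passes to the unitization. Indeed, such a derivation satisfies $D(1)=2\,(1\cdot D(1))$, which forces $1\cdot D(1)=0$ and hence $D(1)=0$.

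\begin{lem}\label{l:recurrent}
Let $\fA$ be a Banach algebra in which the powers $t,t^2,\dots$ have dense linear span. Suppose that $c_jt^{N_j}\to t$ for some scalars $c_j$ and integers $N_j\to\infty$. Then $\fA$ is weakly amenable.
\end{lem}

\begin{proof}
Let $D$ be a bounded derivation into a symmetric Banach bimodule. By the Leibniz rule,
\[
(c_jt^{N_j})\cdot D(t)=N_j^{-1}\,t\cdot D(c_jt^{N_j}).
\]
Letting $j\to\infty$ gives $t\cdot D(t)=0$. Hence $D(t^N)=Nt^{N-1}\cdot D(t)=0$ for all $N\geq2$, and so $D(t)=\lim_jc_jD(t^{N_j})=0$. Thus $D=0$.
\end{proof}

\subsection{Biflatness and averaging}\label{ss:averaging}

We use the following standard form of Helemskii's definition; see \cite[Chapter~VII]{Helemskii} or \cite[Section~4]{Choi2}.

\begin{defn}
A Banach algebra $\fA$ is \emph{biflat with constant $K\geq1$} if there is an $\fA$-bimodule map $\sigma:\fA\to(\fA\ptp\fA)^{**}$ with $\norm\sigma\leq K$ and $\pi^{**}\sigma=\kappa$.
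\end{defn}

Fix such a map $\sigma$. For $\phi\in\fA^*$ we have $\phi(a)=\langle\sigma(a),\pi^*\phi\rangle$, so $\norm\phi\leq K\norm{\pi^*\phi}$. It follows that $\pi$ is surjective. In particular, products span a dense subspace of~$\fA$.

Let $\cL$ be a Hilbert space and let $\beta:\fA\times\fA\to\Bdd(\cL)$ be a bounded bilinear map. Define a linear map $\beta^\sigma:\fA\to\Bdd(\cL)$ by
\[
\langle\beta^\sigma(a),\omega\rangle=\langle\sigma(a),\omega\circ\beta\rangle
\qquad(\omega\in\Bdd(\cL)_*).
\]
By Goldstine's theorem, $\sigma(a)$ is the weak$^*$ limit of a net of finite tensors $\sum_ic_i^\alpha\otimes d_i^\alpha$ with $\sum_i\norm{c_i^\alpha}\norm{d_i^\alpha}\leq K\norm a$. For any such net,
\begin{equation}\label{eq:net}
\sum_i\beta(c_i^\alpha,d_i^\alpha)\to\beta^\sigma(a)\ \text{ weak$^*$},
\qquad
\sum_ic_i^\alpha d_i^\alpha\to a\ \text{ weakly}.
\end{equation}
Consequently
\begin{equation}\label{eq:bound}
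\norm{\beta^\sigma}\leq K\norm\beta .
\end{equation}
This estimate also holds when both sides are computed using an equivalent Hilbert norm on~$\cL$.

Suppose also that $\theta:\fA\to\Bdd(\cL)$ is a bounded homomorphism, and that $\beta(ac,d)=\theta(a)\beta(c,d)$ and $\beta(c,da)=\beta(c,d)\theta(a)$. Since $\sigma$ is a bimodule map, we then have
\begin{equation}\label{eq:module}
\beta^\sigma(aa')=\theta(a)\beta^\sigma(a')=\beta^\sigma(a)\theta(a').
\end{equation}

The next lemma adapts the familiar averaging of a projection by an approximate diagonal; compare the proof of the automatic boundedness result in \cite[Section~3]{Choi1}.

\begin{lem}\label{l:average}
Let $\fA$ be biflat with constant $K$, let $\theta:\fA\to\Bdd(\cL)$ be a contractive homomorphism, and let $V\subseteq\cL$ be a closed invariant subspace. There is a linear map $e:\fA\to\Bdd(\cL)$, with $\norm e\leq K$, such that for all $a,a'\in\fA$:
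\begin{itemize}
\item[\rm(i)] $e(aa')=\theta(a)e(a')=e(a)\theta(a')$;
\item[\rm(ii)] $e(a)\cL\subseteq V$;
\item[\rm(iii)] $e(a)v=\theta(a)v$ for every $v\in V$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $V$. Put $\beta(c,d)=\theta(c)P\theta(d)$ and $e=\beta^\sigma$. The norm estimate and (i) follow from \eqref{eq:bound} and~\eqref{eq:module}. Each $\beta(c,d)$ has range in $V$ and agrees with $\theta(cd)$ on $V$, so (ii) and (iii) follow from~\eqref{eq:net}.
\end{proof}

\section{A perturbation result for nilpotent matrices}\label{s:matrix}

It is well known that nilpotent operators can approximate operators with non-zero spectrum; see, for instance,~\cite{Hadwin}. We need an approximation that is much more accurate than the size of that spectrum. The following completion of a small matrix provides it.

\begin{lem}\label{l:completion}
Let $X_0\in\Mat_n$, let $r>0$ satisfy $\norm{X_0}\leq r/2$, and let $m\geq2$. There is a nilpotent operator
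\[
\begin{bmatrix}X_0&B\\ C&Y\end{bmatrix}
\quad\text{on }\ \C^n\oplus(\C^n)^{m-1}
\]
with $\norm B\leq r\,(\norm{X_0}/r)^m$, $\norm C\leq r$ and $\norm Y\leq 2r$.
\end{lem}

\begin{proof}
Put $W=X_0/r$. On $(\C^n)^m$ define a nilpotent operator $S$ and an invertible operator $R$ by
\begin{align*}
S(x_0,\dots,x_{m-1})&=(0,x_0,\dots,x_{m-2}),\\
R(x_0,\dots,x_{m-1})&=\Bigl(\sum_{j=0}^{m-1}W^jx_j,\ x_1,\dots,x_{m-1}\Bigr).
\end{align*}
Substituting $y=Rx$, we find that
\[
RSR^{-1}(y_0,\dots,y_{m-1})
=\Bigl(Wy_0-W^my_{m-1},\ \ y_0-\sum_{j=1}^{m-1}W^jy_j,\ \ y_1,\dots,y_{m-2}\Bigr).
\]
Since $\sum_{j\geq1}\norm W^j\leq1$, the nilpotent operator $rRSR^{-1}$ has the stated form.
\end{proof}

\begin{prop}\label{p:perturb}
Let $J\in\Mat_n$ be nilpotent, let $N\geq n$, and let $f$ be a polynomial with $f(0)=0$ and $f'(0)\neq0$. Then there are an integer $d\geq n$ and nilpotent matrices $T_\delta\in\Mat_d$, defined for all small $\delta>0$, such that
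\[
T_\delta\to J\oplus0
\quad\text{and}\quad
\delta^{-N}T_\delta^{N+1}-f(T_\delta)\to0
\qquad\text{as }\delta\to0.
\]
\end{prop}

It matters that $d$ does not depend on~$\delta$. This will allow us to take these limits in any operator ideal.

\begin{proof}
After a unitary change of basis, $J$ is strictly upper triangular. All implied constants below are independent of~$\delta$.

\smallskip\noindent\emph{Step 1: an exact solution that is not nilpotent.}
Write $f(z)=zg(z)$, so that $g(0)\neq0$. At $\delta=0$ the equation $\mu^N=g(\delta\mu)$ has $N$ simple roots. Choose $n$ of them. By the implicit function theorem, they extend to solutions $\mu_1(\delta),\dots,\mu_n(\delta)$ that are continuous near $\delta=0$. The numbers $\lambda_i=\delta\mu_i(\delta)$ satisfy
\[
\lambda_i^{N+1}=\delta^Nf(\lambda_i),\qquad
\lambda_i=O(\delta),\qquad
(\lambda_i-\lambda_j)^{-1}=O(\delta^{-1})\quad(i\neq j).
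\]
Put $X_0=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $X=J+X_0$. Solving for the eigenvectors of $X$ by back substitution gives $X=GX_0G^{-1}$, where $G$ is upper triangular with ones on the diagonal and $\norm G=O(\delta^{1-n})$. Since $G^{-1}=\sum_{k=0}^{n-1}(I-G)^k$, we have
\begin{equation}\label{eq:G}
\norm G+\norm{G^{-1}}=O(\delta^{-n^2}).
\end{equation}
Also $X\to J$ as $\delta\to0$, and
\begin{equation}\label{eq:exact}
X^{N+1}=\delta^Nf(X).
\end{equation}

\smallskip\noindent\emph{Step 2: restoring nilpotence.}
Fix $\gamma$ with $N/(N+1)<\gamma<1$. Put $L=N+1+n^2$, and fix an integer $m$ with $m(1-\gamma)\geq2L$. For small $\delta$, Lemma~\ref{l:completion} applies to $X_0$ with $r=\delta^\gamma$. It gives blocks satisfying
\[
\norm B=O(\delta^{2L}),\qquad\norm C\leq1,\qquad\norm Y\leq2\delta^\gamma .
\]
Conjugating the resulting nilpotent matrix by $G\oplus\delta^LI$, we obtain a nilpotent matrix
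\[
T_\delta=\begin{bmatrix}X&\delta^{-L}GB\\ \delta^LCG^{-1}&Y\end{bmatrix}
\]
of size $d=nm$. By~\eqref{eq:G},
\[
\norm{T_\delta-(X\oplus Y)}=O(\delta^{L-n^2})=O(\delta^{N+1}).
\]
In particular $T_\delta\to J\oplus0$. The matrices $X\oplus Y$ remain bounded, so \eqref{eq:exact} gives
\[
\delta^{-N}T_\delta^{N+1}=\bigl(f(X)\oplus\delta^{-N}Y^{N+1}\bigr)+O(\delta).
\]
Here $\delta^{-N}\norm Y^{N+1}=O(\delta^{\gamma(N+1)-N})\to0$. Thus $\delta^{-N}T_\delta^{N+1}\to f(J)\oplus0$, which is also the limit of $f(T_\delta)$.
\end{proof}

\section{The proof of Theorem~\ref{t:wa}}\label{s:wa}

For the assertion about Schatten classes we need a standard approximation, whose proof we include.

\begin{lem}\label{l:dense}
Let $1\leq p\leq\infty$. Every quasinilpotent $T\in\cS_p$ is a limit in $\cS_p$ of finite-rank nilpotent operators.
\end{lem}

\begin{proof}
Let $P_n$ be the projection onto the first $n$ coordinates, so that $T_n=P_nTP_n\to T$ in $\cS_p$. Schur triangularization gives $T_n=D_n+J_n$, where both summands have finite rank, $J_n$ is nilpotent, and $D_n$ is normal with the same eigenvalues as $T_n$. By upper semicontinuity, $\norm{D_n}=\rho(T_n)\to0$. This deals with $p=\infty$.

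Suppose $p<\infty$. By Weyl's product inequality between eigenvalues and singular values \cite[Chapter~1]{Simon},
\[
s_k(D_n)^k\leq\prod_{i\leq k}s_i(D_n)\leq\prod_{i\leq k}s_i(T_n)\leq\prod_{i\leq k}s_i(T).
\]
Thus $s_k(D_n)\leq t_k$, where $t_k$ is the geometric mean of $s_1(T),\dots,s_k(T)$. Carleman's inequality gives $\sum_kt_k^p\leq \mathrm e\sum_ks_k(T)^p<\infty$. By dominated convergence, $\norm{D_n}_p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wa}]
Decreasing the $w_k$ if necessary, we may assume that $w_k\to0$. We treat the following two settings together.
\begin{itemize}
\item[(a)] $\cD$ is the set of finite-rank nilpotent operators $J$ with $s_k(J)<w_k$ for all $k$, and $\cX$ is the set of quasinilpotent operators in the norm closure of~$\cD$. In this setting put $p=\infty$.
\item[(b)] $\cD$ is the set of all finite-rank nilpotent operators, and $\cX$ is the set of quasinilpotent operators in $\cS_p$.
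\end{itemize}
In both cases $\cX$ is a $G_\delta$ subset of $\cS_p$, because $\rho$ is upper semicontinuous. Hence $\cX$ is a Baire space. The set $\cD$ is dense in $\cX$, by definition in (a) and by Lemma~\ref{l:dense} in~(b).

Let $\mathcal P$ be the countable set of polynomials $f$ with coefficients in $\mathbb Q+i\mathbb Q$ such that $f(0)=0$ and $f'(0)\neq0$. For $f\in\mathcal P$ and $j\geq1$, put
\[
U(f,j)=\bigl\{T\in\cX:\ \norm{cT^N-f(T)}_p<1/j\ \text{ for some }c>0\text{ and }N\geq j\bigr\}.
\]
This set is open in $\cX$. We claim that it is dense.

Given $J\in\cD$, choose a non-zero finite-dimensional subspace containing the ranges of $J$ and $J^*$, and regard $J$ as a matrix of size $n$ on this subspace. Apply Proposition~\ref{p:perturb} with $N\geq\max(n,j)$. Regard the matrices $T_\delta$ as operators on one fixed, larger finite-dimensional subspace of $\ell^2$, extended by zero on its orthogonal complement. Both limits in the proposition then hold in $\cS_p$. For small $\delta$ we have $T_\delta\in\cD$: in setting (a), only the first $d$ singular values can be non-zero, and finitely many strict inequalities persist under small perturbations. Thus $T_\delta\in U(f,j)$ for small $\delta$, and $T_\delta\to J$. This proves the claim.

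By Baire's theorem, $U=\bigcap_{f,j}U(f,j)$ is a dense $G_\delta$ subset of $\cX$. Let $T\in U$. The operators $f(T)$ with $f\in\mathcal P$ are dense in $\fA_T$, so (i) holds. Lemma~\ref{l:recurrent} then shows that $\fA_T$ is weakly amenable, and hence so is its unitization. Since $T$ is quasinilpotent, $\fA_T$ has no characters and is radical.

Finally, in setting (a), the set $\cX\setminus\{0\}$ is open and non-empty, so it meets $U$. Every element of $\cX$ is compact and satisfies $s_k(T)\leq w_k$ for all~$k$.
\end{proof}

\begin{rem}
Taking $f(z)=z$ in setting (b), we see that Lemma~\ref{l:recurrent} also applies to the closed subalgebra of $\cS_p$ generated by~$T$. For $p=2$ this gives a non-zero commutative, radical, weakly amenable Banach algebra whose underlying Banach space is a Hilbert space.
\end{rem}

\section{A spectral radius estimate for central elements}\label{s:central}

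Throughout this section, $\fA\subseteq\Bdd(\cH)$ is a non-zero operator algebra that is biflat with constant~$K$. We do not assume that it is commutative.

\begin{prop}\label{p:central}
If $b$ lies in the centre of $\fA$, then
\[
\norm{ab}\leq4K^4\,\norm a\,\rho(b)\qquad\text{for all }a\in\fA.
\]
\end{prop}

Let $\fM$ be the Banach space of bounded linear maps $x:\fA\to\Bdd(\cH)$ satisfying
\[
x(aa')=a\,x(a')=x(a)\,a'\qquad(a,a'\in\fA).
\]
It contains the inclusion map $\iota$. Informally, an element of $\fM$ is a possibly unbounded operator that commutes with $\fA$ and becomes bounded when multiplied by an element of~$\fA$.

For $x,y\in\fM$, define $x*y=\beta^\sigma$, where $\beta(c,d)=x(c)y(d)$. This operation is bilinear, and it takes values in $\fM$ by~\eqref{eq:module}. Since $a\,x(c)y(d)=x(a)y(cd)$, applying \eqref{eq:net} to $\sigma(a')$ gives
\begin{equation}\label{eq:product}
(x*y)(aa')=x(a)\,y(a').
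\end{equation}
Elements of $\fM$ are determined by their values on products, because these span a dense subspace of $\fA$. In particular, $x*\iota=x$.

\begin{lem}\label{l:quadratic}
For every $x\in\fM$ there are $y,z\in\fM$, each of norm at most $K$, such that
\[
x=z+x*(y*x).
\]
\end{lem}

\begin{proof}
Consider the closed subspace
\[
V=\{(\xi,\eta)\in\cH\oplus\cH:\ x(a)\xi=a\eta\ \text{ for all }a\in\fA\}.
\]
It is invariant under the representation $a\mapsto a\oplus a$. It also contains $(a'\xi,\,x(a')\xi)$ for all $a'\in\fA$ and $\xi\in\cH$. Let $e$ be the map given by Lemma~\ref{l:average}. Its four matrix entries $e_{ij}$ belong to $\fM$ and have norm at most~$K$.

Since $e(a')(\xi,0)\in V$ for every $\xi$, we have
\[
x(a)e_{11}(a')=a\,e_{21}(a')=e_{21}(aa').
\]
By~\eqref{eq:product}, this says that $x*e_{11}=e_{21}$. Next apply Lemma~\ref{l:average}(iii) to $(a'\xi,\,x(a')\xi)$. The first coordinate gives
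\[
e_{11}(aa')+e_{12}(a)x(a')=aa',
\]
so $e_{11}+e_{12}*x=\iota$. Therefore
\[
x=x*\iota=e_{21}+x*(e_{12}*x),
\]
and we take $y=e_{12}$ and $z=e_{21}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:central}]
By scaling, it suffices to prove that $\norm{ab}\leq4K^4\norm a$ when $\rho(b)<1$. In this case, following Rota~\cite{Rota}, put
\[
\norm\xi_b^2=\sum_{n\geq0}\norm{b^n\xi}^2 .
\]
This defines an equivalent Hilbert norm on $\cH$. We use $\norm\cdot_b$ for the associated operator norm as well. Then $\norm b_b\leq1$, and $\norm S_b\leq\norm S$ for every operator $S$ commuting with~$b$.

For $x\in\fM$, set
\[
|x|=\sup\{\norm{x(a)}_b:\ a\in\fA,\ \norm a\leq1\}.
\]
Each $x(a)$ commutes with $b$, since $b\,x(a)=x(ba)=x(ab)=x(a)\,b$. Hence $|x|\leq\norm x$. Applying \eqref{eq:bound} with the new Hilbert norm gives $|x*y|\leq K|x|\,|y|$.

Let $C$ be the least constant such that $\norm x\leq C|x|$ for all $x\in\fM$. It is finite because the two Hilbert norms are equivalent. We show that it has a bound independent of~$b$. Put $t=1/(2K^3)$, and suppose that $|x|=t$. With $y$ and $z$ as in Lemma~\ref{l:quadratic},
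\[
\norm x\leq\norm z+C\,|x*(y*x)|\leq K+CK^3t^2=K+\tfrac12Ct .
\]
Taking the supremum over such $x$ gives $Ct\leq K+\frac12Ct$. Thus $C\leq2K/t=4K^4$.

Finally, the map $x(a)=ab$ belongs to $\fM$. It satisfies $|x|\leq1$, because $\norm{ab}_b\leq\norm a_b\norm b_b\leq\norm a$. Hence $\norm x\leq4K^4$, as required.
\end{proof}

\section{The proof of Theorem~\ref{t:biflat}}\label{s:biflat}

We may assume that $\fA\neq0$; the zero algebra corresponds to $X=\emptyset$.

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Regard $\fA$ as an operator algebra, biflat with constant~$K$. We saw in Section~\ref{ss:averaging} that $\pi$ is surjective. Let $X$ be the character space of $\fA$, and let $a\mapsto\widehat a$ be the Gelfand transform. Proposition~\ref{p:central} says that
\begin{equation}\label{eq:key}
\norm{ba}\leq4K^4\,\norm{\widehat b}_\infty\norm a\qquad(a,b\in\fA).
\end{equation}
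In particular $X$ is non-empty, since not every product in $\fA$ is zero.

We first show that $\widehat\fA$ is dense in $C_0(X)$, by adapting Sheinberg's argument for amenable uniform algebras~\cite{Sheinberg}. Let $\mu$ be a finite complex Radon measure annihilating $\widehat\fA$. Represent $\fA$ on $L^2(|\mu|)$ by multiplication operators, let $V$ be the closure of $\widehat\fA$ in this space, and take $e$ from Lemma~\ref{l:average}. As $\fA$ is commutative, each $e(a)$ commutes with multiplication by every function in $\widehat\fA$. By Fuglede's theorem it commutes with multiplication by their complex conjugates. By the Stone--Weierstrass theorem it therefore commutes with multiplication by every $f\in C_0(X)$. Thus
\[
f\,\widehat a\,\widehat b=f\,e(a)\widehat b=e(a)(f\widehat b)\in V
\qquad(a,b\in\fA,\ f\in C_0(X)).
\]
Integration against $\mu$ is continuous on $L^2(|\mu|)$ and vanishes on~$V$. Hence $\widehat a\,\widehat b\,\mu=0$ for all $a,b\in\fA$. The functions in $\widehat\fA$ have no common zero, so $\mu=0$. This proves density.

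By density and~\eqref{eq:key}, the formula $\widehat b\cdot a=ba$ extends to a bounded action of $C_0(X)$ on $\fA$. This action satisfies $\widehat{f\cdot a}=f\widehat a$. Let $(u_\lambda)$ be a contractive approximate identity for $C_0(X)$. Then $u_\lambda\cdot(ba)=(u_\lambda\widehat b)\cdot a\to ba$. Since products span a dense subspace,
\begin{equation}\label{eq:essential}
u_\lambda\cdot a\to a\qquad\text{for all }a\in\fA.
\end{equation}

Suppose that $\widehat a=0$. Interchanging $a$ and $b$ in \eqref{eq:key} shows that $ba=0$ for every $b\in\fA$. Hence $f\cdot a=0$ for every $f\in C_0(X)$, and $a=0$ by~\eqref{eq:essential}. The Gelfand transform thus identifies $\fA$ with a dense ideal of $C_0(X)$. By \eqref{eq:key} and~\eqref{eq:essential}, the norm
\[
a\mapsto\sup\{\norm{f\cdot a}:\ f\in C_0(X),\ \norm f_\infty\leq1\}
\]
lies between $\norm a$ and $4K^4\norm a$. With this norm, $\fA$ is a Segal algebra in $C_0(X)$.
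\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
Let $\fA$ be a Segal algebra in $C_0(X)$ for which $\pi$ is surjective. Being a dense ideal, $\fA$ contains the space $C_c(X)$ of compactly supported continuous functions. If $(u_\lambda)$ is any bounded approximate identity for $C_0(X)$, then
\[
\norm{u_\lambda ab-ab}\leq\norm{u_\lambda a-a}_\infty\norm b\to0 .
\]
Hence $u_\lambda a\to a$ for all $a\in\fA$. Taking $u_\lambda\in C_c(X)$ shows that $C_c(X)$ is dense in~$\fA$.

\smallskip\noindent\emph{Biflatness.}
The algebra $C_0(X)$ is amenable, so it has a bounded approximate diagonal \cite{Johnson1,Johnson2}. This is a bounded net $(m_\alpha)$ in $C_0(X)\ptp C_0(X)$ such that $(\pi(m_\alpha))$ is an approximate identity and $(f\otimes1-1\otimes f)m_\alpha\to0$ for every $f\in C_0(X)$.

Let $C_0(X)\ptp C_0(X)$ act on $\fA\ptp\fA$ by multiplication in each factor. Fix an ultrafilter refining the order filter of the net, and define
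\[
Q:\fA\ptp\fA\to(\fA\ptp\fA)^{**},\qquad Q(v)=\text{weak}^*\text{-}\lim_\alpha m_\alpha v .
\]
Then $Q$ is a bounded $\fA$-bimodule map satisfying
\[
\pi^{**}Q=\kappa\pi,\qquad Q(fa\otimes b)=Q(a\otimes fb)\quad(f\in C_0(X),\ a,b\in\fA).
\]
Given $k\in C_c(X)$, choose $k'\in C_c(X)$ with $kk'=k$. Then
\[
Q(ka\otimes b)=Q((ka)k'\otimes b)=Q(k'\otimes kab).
\]
By linearity and continuity, $Q((k\otimes1)v)=Q(k'\otimes k\pi(v))$ for all $v\in\fA\ptp\fA$. Letting $k$ run through a bounded approximate identity, we conclude that $Q$ vanishes on $\ker\pi$. By the open mapping theorem, $Q=\sigma\pi$ for a bounded bimodule map $\sigma:\fA\to(\fA\ptp\fA)^{**}$. This map satisfies $\pi^{**}\sigma=\kappa$, so $\fA$ is biflat.

\smallskip\noindent\emph{Representation on a Hilbert space.}
Let $\phi\in\fA^*$ with $\norm\phi\leq1$. On functions supported in a fixed compact set, the norm of $\fA$ is dominated by a multiple of the uniform norm. The Riesz representation theorem therefore gives a positive Radon measure $\nu$ and a function $h$ of modulus one such that $\phi(a)=\int ah\,d\nu$ for $a\in C_c(X)$. For such $a$,
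\[
\int|a|\,d\nu=\sup\{|\phi(fa)|:\ f\in C_0(X),\ \norm f_\infty\leq1\}\leq\norm a .
\]
It follows that $\norm a_{L^2(\nu)}^2\leq\norm a_\infty\norm a\leq\norm a^2$. On $\C\oplus L^2(\nu)\oplus\C$, define
\[
\theta_\phi(a)(s,\xi,t)=\Bigl(\int a\xi h\,d\nu+t\phi(a),\ \ a\xi+ta,\ \ 0\Bigr).
\]
Direct multiplication gives $\theta_\phi(a)\theta_\phi(b)=\theta_\phi(ab)$, and
\[
|\phi(a)|\leq\norm{\theta_\phi(a)}\leq4\norm a .
\]
Thus $\theta_\phi$ extends from $C_c(X)$ to a homomorphism on $\fA$ with the same bounds. The direct sum of the $\theta_\phi$, over the unit ball of $\fA^*$, is bounded and bounded below. It is therefore an isomorphism of $\fA$ onto an operator algebra.
\end{proof}

\section{Examples and closing remarks}

\paragraph{A family of biflat examples.}
Let $\mathcal F$ be a family of finite sets covering $\mathbb N$. Consider the sequences $a=\sum_ja_j$, where each $a_j$ is supported in some $F_j\in\mathcal F$ and $\sum_j\norm{a_j}_\infty<\infty$. With the infimum of these sums as norm, they form a Segal algebra in~$c_0$. Its product map is surjective, because $a=\pi(\sum_ja_j\otimes\chi_{F_j})$ and $\norm{\chi_{F_j}}\leq1$. By Theorem~\ref{t:biflat}, it is isomorphic to a biflat operator algebra.

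Taking all finite sets gives $c_0$. Taking the singletons gives $\ell^1$, the example discussed in~\cite{Choi2}. The latter shows that Proposition~\ref{p:central} cannot be improved to an estimate of the form $\norm b\leq C\rho(b)$.

\paragraph{Commutators.}
Let $T$ be as in Theorem~\ref{t:wa}, and suppose that $X\in\Bdd(\ell^2)$ satisfies $[T,[T,X]]=0$. Then $a\mapsto[a,X]$ is a bounded derivation from $\fA_T$ into the commutant of $T$, which is a symmetric bimodule. Hence $[T,X]=0$. This familiar property of normal operators is thus shared by the generic quasinilpotent operator of trace class.

\paragraph{Two remaining questions.}
Proposition~\ref{p:central} shows that a central quasinilpotent element of any biflat operator algebra annihilates that algebra. Our argument does not decide whether a noncommutative biflat operator algebra can be radical. Also, each use of Proposition~\ref{p:perturb} enlarges the support of the operator by a large factor, which cannot be repeated indefinitely when the trace is finite. Can a non-zero quasinilpotent element of a finite von Neumann algebra be weakly amenable?

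\end{document}
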